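\documentclass[journal]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Ps}{\mathscr{P}}
\newcommand{\Os}{\mathscr{O}}
\newcommand{\Ds}{\mathscr{D}}
\newcommand{\Am}{\bm{A}}
\newcommand{\Bm}{\bm{B}}
\newcommand{\Mm}{\bm{M}}
\newcommand{\one}{\bm{1}}

\begin{document}
\title{A Short Proof of the Optimality of Orthogonal Access with Decoded Message Passing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In topological interference management with decoded message passing (TIM-MP), the transmitters know only which links are present, and a receiver may forward its message after decoding it. Yi and Caire showed that orthogonal access attains the degrees-of-freedom (DoF) region for three classes of topologies. For the third class, in which cliques and long directed cycles occur together, their proof invokes an integrality theorem from Kir\'aly and Pap's extension of Lehman's theory of minimally non-ideal matrices. We give a self-contained proof for all three classes, including the explicit DoF regions. The structure theory is replaced by one observation: at a minimal fractional extreme point, no defining cycle equation can touch a triangle, so the clique and cycle equations decouple. We also show that the hypothesis of the third class must be understood as in the original proof. A seven-user network refutes a weaker reading of its wording.
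\end{abstract}

\section{Introduction}
Topological interference management (TIM) asks what a partially connected wireless network can deliver when its transmitters know the connectivity but not the channel gains \cite{Jafar,NA}. The answer can involve interference alignment, and is as closely tied to index coding as one could expect \cite{Jafar,BBJK}. It is therefore useful to know when plain scheduling is already optimal. Without receiver cooperation, this happens for all unicast message sets exactly when the topology is chordal bipartite \cite{YSJG}.

Yi and Caire \cite{YC} studied the same question when receivers can forward decoded messages, a model they call TIM-MP. Users can then be served together whenever their conflicts contain no directed cycle. The main theorem of that work \cite[Theorem 2]{YC}, detailed in \cite[Theorems 3--5]{YC}, gives three conditions under which scheduling such sets attains the whole degrees-of-freedom (DoF) region. Each condition makes a polytope of clique and cycle inequalities integral. Cases I and II involve one kind of inequality at a time, and their hypotheses essentially state this integrality. The difficulty lies in Case III, where the two kinds interact.

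For Case III, the proof in \cite{YC} cites a theorem of Kir\'aly and Pap \cite[Theorem 2.6]{KP}. That theorem belongs to a line of work describing the structure of minimal non-integral polyhedra. Lehman \cite{Lehman} treated covering constraints (see also Seymour \cite{Seymour} and Padberg \cite{Padberg}). Seb\H{o} \cite{Sebo} and Gasparyan, Preissmann and Seb\H{o} \cite{GPS} treated packing and covering together, and Kir\'aly and Pap allowed two types of covering inequalities. These theories classify the minimal obstructions, separating degenerate from regular ones. Is such a classification needed for the optimality of orthogonal access?

We show that it is not. Our proof borrows the opening move of the proof of Lehman's theorem, which bounds row sums by column sums and then applies the double count of de Bruijn and Erd\H{o}s \cite{dBE}. The new step, as far as we know, is to notice that a triangle touching a cycle equation makes one of these bounds strict. The count then gives a contradiction at once, and no obstruction has to be described. The integrality statement itself is due to Kir\'aly and Pap; our contribution is its proof. The outside tools are basic facts about polytopes and entropy, such as Carath\'eodory's theorem and Fano's inequality.

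The paper is arranged as follows.
\begin{enumerate}
\item Sections \ref{sec:model} and \ref{sec:oa} fix the model and the region attained by orthogonal access.
\item Section \ref{sec:opt} derives the clique and cycle bounds from one telescoping sum, and establishes the three cases. The central argument is in Appendix \ref{app:main}.
\item Section \ref{sec:disc} concerns the phrase ``after removing cliques'' in Case III of \cite{YC}. We use the condition on which the proof in \cite{YC} relies, and show that it is the weakest possible for the stated conclusion. If the phrase is instead taken to mean one wholesale removal, the claim is false.
\end{enumerate}

\underline{\bf Notations}: The set of users is $\Kc=\{1,\dots,K\}$. For a vector $x$ and a set $U$, we write $x(U)=\sum_{k\in U}x_k$, and $\one_U$ is the indicator vector of $U$. A convex combination of sets means a convex combination of their indicator vectors.

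\section{System Model}\label{sec:model}
\subsection{Channel Model}
Transmitter $k$ has an independent uniform message $W_k$ for receiver $k$. The \emph{conflict digraph} $\Dc$ has vertex set $\Kc$, with an arc $(i,j)$ when transmitter $i\ne j$ is heard by receiver $j$. The output of receiver $j$ is
\begin{equation}
Y_j(t)=h_{jj}(t)X_j(t)+\sum_{i:(i,j)\in\Dc}h_{ji}(t)X_i(t)+Z_j(t).
\end{equation}
The inputs have average power at most $P$, and the noise is white complex Gaussian with unit variance. The receivers know the gains, while the transmitters know only $\Dc$.

The statistics of the gains are left implicit in \cite{YC}. Either of the usual TIM conventions may be used here.
\begin{itemize}
\item \emph{Fixed gains} (cf.\ \cite{Jafar}): a code must be reliable for every choice of gains with magnitudes in a given compact subinterval of $(0,\infty)$.
\item \emph{Fading} (cf.\ \cite{NA}): the links carry independent copies of one stationary ergodic gain process, which is almost surely nonzero and has a finite second moment.
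\end{itemize}
In both settings, a link free of interference supports the rate $(1-o(1))\log P$.

\subsection{Problem Statement}
A decoding order is a partial order $\pi$ on $\Kc$. Receiver $j$ estimates $W_j$ from its output, the gains, and the estimates of the receivers preceding it in $\pi$. Let $\mathcal{R}^\pi$ be the set of rate tuples achievable in this way with vanishing error probability. As in \cite{YC}, the capacity region is $\mathscr{C}(P)=\operatorname{conv}\bigcup_\pi\mathcal{R}^\pi$. The DoF region $\Ds$ consists of the limits of $R(P)/\log P$ as $P\to\infty$, where $R(P)\in\mathscr{C}(P)$.

\subsection{Interference Modeling}
A \emph{clique} is a set of vertices pairwise joined by arcs in both directions, and a \emph{triangle} is a clique of size three. A \emph{dicycle} is the vertex set of an induced directed cycle; length two is allowed. In particular, no dicycle contains a triangle. A set is \emph{acyclic} if it contains no directed cycle. Since a shortest directed cycle is induced, this is the same as containing no dicycle.

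The \emph{symmetric part} $S(\Dc)$ is the undirected graph whose edges are the cliques of size two. We denote by $\Am$ the $0/1$ matrix whose rows are the maximal cliques, and by $\Bm$ the one whose rows are the dicycles. The remaining terminology is in Appendices \ref{app:graph} and \ref{app:poly}.

\section{Orthogonal Access}\label{sec:oa}
\begin{definition}[Orthogonal Access \cite{YC}]
An orthogonal access scheme divides time among acyclic sets and activates one such set at a time. Its region is
\begin{equation}
\Os=\operatorname{conv}\{\one_A: A\subseteq\Kc\text{ is acyclic}\}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:inner}
For every conflict digraph, $\Os\subseteq\Ds$.
\end{lemma}
\begin{proof}
Decode the users of an acyclic set in a topological order. Each receiver already knows the messages of all its active interferers, so it cancels them and obtains one DoF. Time sharing gives the convex hull.
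\end{proof}

\section{The Optimality of Orthogonal Access}\label{sec:opt}
\subsection{Outer Bounds}
Let $\Ps=\Ps(\Dc)$ be the set of $x\in[0,1]^K$ such that
\begin{align}
x(Q)&\le 1 &&\text{for every clique $Q$ with $|Q|\ge3$},\label{eq:clique}\\
x(C)&\le |C|-1 &&\text{for every dicycle $C$}.\label{eq:cycle}
\end{align}
A clique of size two is a dicycle, so in fact $x(Q)\le1$ for every clique. The integral points of $\Ps$ are exactly the acyclic sets. Lowering a coordinate toward zero keeps a point in $\Ps$, and the face $x_j=0$ is $\Ps(\Dc-j)$.

The following bound is \cite[Theorem 1]{YC}. We prove it in full by the standard argument for acyclic bounds (cf.\ \cite{BBJK,Jafar}).

\begin{theorem}[Outer Bound]\label{thm:outer}
For every conflict digraph, $\Ds\subseteq\Ps$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:outer}.
\end{proof}

\subsection{The Three Cases}
\begin{theorem}[Optimality of Orthogonal Access]\label{thm:main}
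We have $\Os=\Ds=\Ps$ in each of the following cases.
\begin{itemize}
\item {\rm Case I}: Every dicycle of $\Dc$ has length two, and $\Am$ is perfect.
\item {\rm Case II}: $\Dc$ has no triangle, and $\Bm$ is ideal.
\item {\rm Case III}: $S(\Dc)$ is perfect and, whenever vertices are removed so that no triangle remains, the dicycle matrix $\Bm'$ of the remaining digraph has no minimally non-ideal (MNI) minor.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:inner} and Theorem \ref{thm:outer}, $\Os\subseteq\Ds\subseteq\Ps$. As $\Os$ is the convex hull of the integral points of $\Ps$, it suffices to show that $\Ps$ is integral.

In Case I all constraints come from cliques, so
\begin{equation}\label{eq:I}
\Ps=\{x\in[0,1]^K:\Am x\le\one\}.
\end{equation}
In Case II there are no constraints \eqref{eq:clique}, so
\begin{equation}\label{eq:II}
\Ps=\{\one-y: y\in[0,1]^K,\ \Bm y\ge\one\}.
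\end{equation}
These polytopes are integral by the definitions of perfect and ideal matrices. A matrix with no MNI minor is ideal, so Case III follows from Theorem \ref{thm:int} below.
\end{proof}

\begin{theorem}[Case III]\label{thm:int}
Suppose that $S(\Dc)$ is perfect and that every triangle-free induced sub-digraph of $\Dc$ has an ideal dicycle matrix. Then $\Ps(\Dc)$ is integral.
\end{theorem}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

\begin{remark}
Equations \eqref{eq:I} and \eqref{eq:II} are the regions in \cite[Theorems 3 and 4]{YC}. The region in \cite[Theorem 5]{YC} is also $\Ps$. It omits only the inequalities of non-maximal cliques, and those of dicycles sharing two vertices with a clique of size at least three. Such a dicycle has length two and lies in that clique, so all the omitted inequalities are redundant. \hfill$\lozenge$
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:int} does not use the directions of the arcs. It applies unchanged to any family of sets of size at least two, none containing another, in place of the dicycles. It therefore gives the sufficiency half of \cite[Theorem 2.6]{KP} for hypergraphs. \hfill$\lozenge$
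\end{remark}

\section{Discussion: How Are the Cliques Removed?}\label{sec:disc}
In \cite{YC}, Case III asks that the matrix obtained ``after removing cliques'' of size at least three contain no MNI submatrix. The proof there translates this into the condition of \cite{KP} that no MNI minor arises once the deleted vertices meet every triangle. This is the condition in Theorem \ref{thm:main}. Minors are submatrices, so forbidding all MNI submatrices of each $\Bm'$ is covered as well.

Nothing is lost by this formulation. Indeed, suppose that orthogonal access attains $\Ps$, as asserted in \cite[Theorem 5]{YC}. Then $\Ps$ and all its faces are integral. By \eqref{eq:II}, every triangle-free induced sub-digraph has an ideal dicycle matrix, and hence no MNI minor. Thus, when $S(\Dc)$ is perfect, Theorem \ref{thm:main} covers \emph{every} network for which the conclusion of \cite[Theorem 5]{YC} holds.

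The wording could also suggest testing just one matrix, obtained by deleting all vertices, or all arcs, of the large cliques. That test is insufficient, even for the bare optimality of orthogonal access.

\begin{example}
Take seven users. Join each of the pairs
\[
\{1,2\},\ \{2,3\},\ \{3,4\},\ \{4,5\},\ \{2,7\},\ \{3,7\}
\]
in both directions, and add the arcs $(1,5)$, $(5,6)$, $(6,1)$. The only cycle of $S(\Dc)$ is the triangle $\{2,3,7\}$, so $S(\Dc)$ is perfect. Deleting the arcs of this triangle leaves the dicycles $\{1,2\}$, $\{1,5,6\}$, $\{4,5\}$, $\{3,4\}$. Deleting its vertices leaves two of them. In the column order $2,1,6,5,4,3,7$, every row has consecutive ones. Both matrices are therefore totally unimodular and have no MNI submatrix.

An acyclic set contains at most three of the users $1,\dots,5$, and at most two of them if it contains user $6$. Hence $d_1+\dots+d_6\le3$ on $\Os$.

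Now use two slots, with a repetition in the manner of \cite{NA}. Users $1$ and $4$ transmit only in the first slot, and users $3$ and $5$ only in the second. User $2$ sends the same symbol in both slots, user $6$ sends a fresh symbol in each, and user $7$ is silent. Decode in the order $5,4,3,2,6,1$.
\begin{itemize}
\item Receivers $5$ and $4$ see no interference in their own slots.
\item Receiver $3$ cancels user $4$. Its first slot then contains only the symbol of user $2$, which it eliminates from the second slot. The extra noise does not depend on $P$.
\item Receiver $2$ cancels user $3$ and uses the second slot.
\item Receivers $6$ and $1$ cancel all their interferers.
\end{itemize}
This attains $(\frac12,\frac12,\frac12,\frac12,\frac12,1,0)$, whose sum is $\frac72>3$. So orthogonal access is suboptimal. The network is outside Case III of Theorem \ref{thm:main}, as deleting user $7$ alone reveals: the covering polytope of the remainder has the extreme point $(\frac12,\frac12,\frac12,\frac12,\frac12,0)$. \hfill$\lozenge$
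\end{example}

\section{Conclusion}
The three optimality results of Yi and Caire follow from one entropy bound and one counting argument. The count separates the clique equations from the cycle equations, after which perfection and idealness apply separately. The argument settles exactly when orthogonal access meets the clique-cycle bound for a perfect symmetric part. It does not address topologies where orthogonal access is optimal but this bound is loose.

\appendix
\subsection{Graph Theory}\label{app:graph}
A graph is \emph{perfect} if the chromatic number of each induced subgraph equals its clique number. We need the following classical fact, due to Lov\'asz and Fulkerson \cite{Lovasz,Fulkerson} (see also Chv\'atal \cite{Chvatal}). The usual replication argument is included for completeness.

\begin{lemma}\label{lem:perfect}
In a perfect graph, a rational vector $x\ge0$ with $x(Q)\le1$ for every clique $Q$ is a convex combination of independent sets.
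\end{lemma}
\begin{proof}
After scaling, we must show that an integral $w\ge0$ with $w(Q)\le N$ for all cliques is a sum of $N$ independent sets, possibly empty. Use induction on $\sum_k w_k$. If $w\le\one$, color its support with $N$ colors.

Otherwise choose $v$ with $w_v\ge2$, and write $w-\one_{\{v\}}=\one_{J_1}+\dots+\one_{J_N}$ with $v\in J_1$. The vector $w-\one_{J_1}$ gives weight at most $N-1$ to every clique. Indeed, a clique through $v$ meets $J_1$, and on any other clique this vector equals $\one_{J_2}+\dots+\one_{J_N}$. Apply induction to it.
\end{proof}

\subsection{Polyhedral Combinatorics}\label{app:poly}
A polytope is \emph{integral} if all its extreme points are. A $0/1$ matrix $\Mm$ is \emph{perfect} if $\{x:0\le x\le\one,\ \Mm x\le\one\}$ is integral, and \emph{ideal} if $\{y:0\le y\le\one,\ \Mm y\ge\one\}$ is integral.

A \emph{minor} of $\Mm$ is the submatrix that remains after fixing some coordinates of $y$ to $0$ or $1$ and discarding redundant rows. A non-ideal matrix whose proper minors are all ideal is \emph{MNI}. Minors describe faces, so minors of an ideal matrix are ideal. Conversely, a smallest non-ideal minor of a non-ideal matrix is MNI. Hence a matrix is ideal if and only if it has no MNI minor.

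\subsection{Proof of Theorem \ref{thm:outer}}\label{app:outer}
With fixed gains, a code must work when all gains equal the same constant. It thus suffices to treat fading, with second moment $\sigma^2$. Put $\Gamma=\log(1+K^2\sigma^2P)$. Fix a decoding order and extend it to a total order. Call a set $U$ \emph{backward} if $(i,j)$ is an arc whenever $i,j\in U$ and $j$ precedes $i$. We claim that every achievable rate tuple satisfies
\begin{equation}\label{eq:back}
R(U)\le\Gamma\quad\text{for each backward set }U.
\end{equation}

Number $U$ as $1,\dots,r$ in decoding order, and consider a code of length $n$. Let $g=(g_1,\dots,g_r)$ be independent copies of the gain process, and let $Z$ be an independent noise sequence. For $1\le j\le r+1$, define the length-$n$ sequence
\[
V_j(t)=\sum_{i=j}^r g_i(t)X_i(t)+Z(t).
\]
Reveal to receiver $j\in U$ all messages other than $W_j,\dots,W_r$. These include every message that can be passed to it, so it still decodes reliably. After cancellation, its observation is statistically equivalent to $(V_j,g)$. By Fano's inequality and the independence of the inputs,
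\[
nR_j-o(n)\le I(W_j;V_j|g)=h(V_j|g)-h(V_{j+1}|g).
\]
The right-hand sides sum to $h(V_1|g)-h(Z)$. This is at most $n\Gamma$, because $V_1$ has average power at most $1+K^2\sigma^2P$. So \eqref{eq:back} holds.

Singletons and cliques are backward in every order. In a dicycle $C$, the vertex decoded first and its predecessor on the cycle form a backward pair. This pair and the other $|C|-2$ singletons give $R(C)\le(|C|-1)\Gamma$. Hence $\mathcal{R}^\pi\subseteq\Gamma\Ps$ for every $\pi$, and by convexity $\mathscr{C}(P)\subseteq\Gamma\Ps$. Divide by $\log P$ and let $P\to\infty$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:int}}\label{app:main}
We use induction on $K$, the case $K=1$ being trivial. The hypotheses pass to induced sub-digraphs, so every face $x_j=0$ of $\Ps$ is integral. Suppose that $x$ is a non-integral extreme point. It lies on none of these faces, so all its coordinates are positive. Let
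\[
F=\{k:x_k<1\},\qquad m=|F|\ge1,
\]
and let $T$ be the union of all triangles. Positivity and \eqref{eq:clique} give $T\subseteq F$.

Since $x$ is extreme, there are $m$ inequalities among \eqref{eq:clique} and \eqref{eq:cycle} that are tight at $x$ and have linearly independent restrictions to $F$. Setting the other coordinates to $1$, we obtain $m$ equations that determine $(x_k)_{k\in F}$ uniquely. Each has one of the forms
\begin{align}
\sum_{k\in L}x_k&=1, && L\subseteq T\text{ a clique},\label{eq:qrow}\\
\sum_{k\in L}(1-x_k)&=1, && L=C\cap F,\ C\text{ a dicycle}.\label{eq:crow}
\end{align}
We call $L$ a \emph{clique row} or a \emph{cycle row}, respectively. All summands are smaller than $1$, so $|L|\ge2$. Let $c_j$ be the number of rows containing $j\in F$.

\smallskip
\emph{Step 1: $|L|\le c_j$ for every row $L$ and every $j\in F\setminus L$.}

Replace $x_j$ by $0$. The resulting point lies on an integral face. By Carath\'eodory's theorem, it is a convex combination, with positive weights, of affinely independent acyclic sets $A_1,\dots,A_s$. These sets all avoid $j$ and contain $\Kc\setminus F$. They also satisfy the equations of the $m-c_j$ rows avoiding $j$, because a valid inequality that is tight at an average is tight at each term. Those equations are independent in the $m-1$ variables of $F\setminus\{j\}$, so they define an affine space of dimension $c_j-1$. Hence $s\le c_j$.

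Each $A_t$ \emph{marks} exactly one element of $L$: the one it contains if $L$ is a clique row, and the one it omits if $L$ is a cycle row. Every $k\in L$ is marked at least once, since $0<x_k<1$. Therefore
\begin{equation}\label{eq:rc}
|L|\le s\le c_j,
\end{equation}
and $|L|<c_j$ if some element is marked twice.

\smallskip
\emph{Step 2: No cycle row meets $T$.}

Suppose that a cycle row $L_0$ contains a vertex $u$ of a triangle $\{u,v,j\}$. It cannot contain the whole triangle, so we may assume $j\notin L_0$. Consider the sets $A_t$ from Step 1 for this $j$. One of them contains $v$, as $x_v>0$, and so omits $u$. Another contains neither $u$ nor $v$, as $x_u+x_v\le1-x_j<1$. Thus $u$ is marked twice in $L_0$, and
\begin{equation}\label{eq:strict}
|L_0|<c_j.
\end{equation}

The set $F$ is not a cycle row, because it contains a triangle. It is not a clique row either, because $x(F)\ge x(L_0)+x_j=|L_0|-1+x_j>1$. So each of the $m$ rows misses an element of $F$. Sum over all pairs of a row $L$ and an element $k\in F\setminus L$. By \eqref{eq:rc} and \eqref{eq:strict},
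\[
m=\sum_{L}\sum_{k\in F\setminus L}\frac{1}{m-|L|}
<\sum_{k\in F}\sum_{L\not\ni k}\frac{1}{m-c_k}\le m,
\]
where the last step holds because exactly $m-c_k$ rows avoid $k$. This is a contradiction.

\smallskip
\emph{Step 3: $T$ is empty.}

The extreme point $x$ is rational, so by Lemma \ref{lem:perfect} it is a convex combination of independent sets of $S(\Dc)$. Let $J$ be one with positive weight. By tightness, $J$ meets each clique row exactly once. Overwrite the coordinates of $x$ in $T$ with those of $\one_J$. The equations \eqref{eq:qrow} still hold, since they involve only $T$. The equations \eqref{eq:crow} are untouched, by Step 2. Uniqueness of the solution forces $x$ to be integral on $T$. But $T\subseteq F$, so $T=\emptyset$.

\smallskip
Hence $\Dc$ itself is triangle-free, and $\Bm$ is ideal by hypothesis. By \eqref{eq:II}, $\Ps$ is integral, contrary to the choice of $x$. \hfill$\square$

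\begin{thebibliography}{99}
\bibitem{Jafar} S.~A. Jafar, ``Topological interference management through index coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~1, pp.~529--568, 2014.
\bibitem{NA} N.~Naderializadeh and A.~S. Avestimehr, ``Interference networks with no CSIT: Impact of topology,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~2, pp.~917--938, 2015.
\bibitem{BBJK} Z.~Bar-Yossef, Y.~Birk, T.~S. Jayram, and T.~Kol, ``Index coding with side information,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~3, pp.~1479--1494, 2011.
\bibitem{YSJG} X.~Yi, H.~Sun, S.~A. Jafar, and D.~Gesbert, ``TDMA is optimal for all-unicast DoF region of TIM if and only if topology is chordal bipartite,'' arXiv:1501.07870.
\bibitem{YC} X.~Yi and G.~Caire, ``Topological interference management with decoded message passing,'' arXiv:1702.08079, 2017.
\bibitem{KP} T.~Kir\'aly and J.~Pap, ``An extension of Lehman's theorem and ideal set functions,'' \emph{Discrete Appl. Math.}, vol.~209, pp.~251--263, 2016. (Theorem 2.6 is referred to in the form quoted in \cite{YC}.)
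\bibitem{Lehman} A.~Lehman, ``The width-length inequality and degenerate projective planes,'' in \emph{Polyhedral Combinatorics}, DIMACS Series, vol.~1, AMS, 1990, pp.~101--105.
\bibitem{Seymour} P.~D. Seymour, ``On Lehman's width-length characterization,'' in \emph{Polyhedral Combinatorics}, DIMACS Series, vol.~1, AMS, 1990, pp.~107--117.
\bibitem{Padberg} M.~Padberg, ``Lehman's forbidden minor characterization of ideal 0--1 matrices,'' \emph{Discrete Math.}, vol.~111, pp.~409--420, 1993.
\bibitem{Sebo} A.~Seb\H{o}, ``Characterizing noninteger polyhedra with 0--1 constraints,'' in \emph{Proc. IPCO}, LNCS, vol.~1412, Springer, 1998, pp.~37--52.
\bibitem{GPS} G.~Gasparyan, M.~Preissmann, and A.~Seb\H{o}, ``Imperfect and nonideal clutters: A common approach,'' \emph{Combinatorica}, vol.~23, pp.~283--302, 2003.
\bibitem{dBE} N.~G. de Bruijn and P.~Erd\H{o}s, ``On a combinatorial problem,'' \emph{Indag. Math.}, vol.~10, pp.~421--423, 1948. (The form of the count used here is usually credited to J.~H. Conway.)
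\bibitem{Lovasz} L.~Lov\'asz, ``Normal hypergraphs and the perfect graph conjecture,'' \emph{Discrete Math.}, vol.~2, pp.~253--267, 1972.
\bibitem{Fulkerson} D.~R. Fulkerson, ``Anti-blocking polyhedra,'' \emph{J. Combin. Theory Ser. B}, vol.~12, pp.~50--71, 1972.
\bibitem{Chvatal} V.~Chv\'atal, ``On certain polytopes associated with graphs,'' \emph{J. Combin. Theory Ser. B}, vol.~18, pp.~138--154, 1975.
\end{thebibliography}
\end{document}
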